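\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\Ric{\operatorname{Ric}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\p{\partial}
\def\n{\nabla}
\def\e{\varepsilon}
\def\wt{\widetilde}
\def\bn{\mathbf{n}}
\def\bfe{\mathbf{e}}

\begin{document}

\title[Harmonic map heat flow with time-dependent metrics]{Existence, uniqueness and nonexistence for harmonic map heat flow with time-dependent metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the harmonic map heat flow from a complete super Ricci flow into a complete manifold with curvature bounded from above. Solutions with bounded energy density are always unique. They exist, for every smooth initial map of bounded energy density, if either $\p_tg\ge -A(t)g$ with $\sqrt A$ integrable, or the universal cover of the target has positive injectivity radius. The existence time is explicit, and it is optimal when both dimensions are at least three. This improves a theorem of Huang and Tam. An example shows that short time existence can fail when neither condition holds, even for a target of bounded curvature.
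\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for the harmonic map heat flow on a complete manifold whose metric depends on time. For closed manifolds with a fixed metric, the problem was solved by Eells and Sampson \cite{ES}. Li and Tam \cite{LT} treated complete domains with Ricci curvature bounded below and initial maps of bounded energy density, provided the image is bounded or the target is nonpositively curved. Chen and Zhu \cite{CZ} constructed the flow along complete Ricci flows of bounded curvature. Huang and Tam \cite{HT} allowed an unbounded image and a target whose curvature is bounded only from above. Their theorem, recalled below, is the closest earlier result.

More recently Lee \cite{Lee}, Flower \cite{Fl} and Flower, Lee and Schulze \cite{FLS} constructed the flow between two Ricci flows with two-sided curvature bounds, in order to prove uniqueness theorems for the Ricci flow. Stochastic formulae and Liouville theorems for a moving domain are in \cite{GPT}. Here the target is fixed, and we ask how little control of the domain is needed.

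Let $g(t)$, $t\in[0,T]$, be complete metrics on $M^m$, smooth on $M\times[0,T]$, and put $H=\p_tg$. Let $(N^n,h)$ be complete. Both manifolds are connected. For a smooth map $f:M\to N$ we consider
\begin{equation}\label{e-flow}
\p_tF=\tau(F),\qquad F(\cdot,0)=f .
\end{equation}
The tension field $\tau(F)$ and the energy density $e(F)=|dF|^2$ are computed with $g(t)$ and $h$, and solutions are smooth up to $t=0$. The assumptions of \cite{HT} are:
\begin{itemize}
\item[{\bf(a1)}] $H+2\Ric(g(t))\ge-K(t)g(t)$ for $t>0$, where $K\ge0$ and $K_0:=\int_0^TK\,dt<\infty$.
\item[{\bf(a2)}] $|H|\le at^{-1}$ and $|\n H|\le at^{-3/2}$ for some $a>0$.
\item[{\bf(a3)}] The sectional curvature of $h$ is at most $\kappa$, where $\kappa\ge0$.
\end{itemize}
Huang and Tam also assume that $g(T)$ has a distance-like function with bounded gradient and Hessian, and that $e(f;g(t))\le e_0$ for \emph{all} $t$. They obtain a solution with bounded energy density and $|\tau(F)|\le Ct^{-1/2}$ up to the time $T_0=\min\{T,(4\kappa e_0e^{K_0})^{-1}\}$.

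We drop the distance-like function and bound the energy density of $f$ only at $t=0$. We also replace {\bf(a2)} by \emph{either} of the following:
\begin{itemize}
\item[{\bf(b1)}] $H\ge-A(t)g(t)$ for $t>0$, where $A>0$ is continuous on $(0,T]$ and $\int_0^T\sqrt A\,dt<\infty$.
\item[{\bf(b2)}] The universal cover of $(N,h)$ has positive injectivity radius.
\end{itemize}
Put $r=\min\{m,n\}$, $\kappa_r=2\kappa(1-\frac1r)$ and $\lambda(t)=\int_0^tK$.

\begin{thm}\label{t-main}
Assume {\bf(a1)} and {\bf(a3)}. Let $f$ be smooth with $e(f;g(0))\le e_0$, and let
$$
I=\Big\{t\in[0,T]:\ \kappa_re_0\int_0^te^{\lambda}<1\Big\}.
$$
\begin{enumerate}
\item[(i)] For each $T'\le T$, \eqref{e-flow} has at most one solution with bounded energy density on $M\times[0,T']$. For $t\in I\cap[0,T']$ such a solution satisfies
\begin{equation}\label{e-sharp}
e(F)(\cdot,t)\le\frac{e_0\,e^{\lambda(t)}}{1-\kappa_re_0\int_0^te^{\lambda}}.
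\end{equation}
\item[(ii)] If {\bf(b1)} or {\bf(b2)} holds, then \eqref{e-flow} has a solution on $M\times I$ satisfying \eqref{e-sharp}.
\item[(iii)] If {\bf(a2)} holds, then a solution with $e(F)\le E$ on $M\times[0,T']$ satisfies $|\tau(F)|\le Ct^{-1/2}$, where $C$ depends only on $m,a,K_0,E$ and an upper bound for $\kappa ET'$.
\end{enumerate}
\end{thm}

Condition {\bf(a2)} implies {\bf(b1)}, and $I\supset[0,\min\{T,2T_0\}]$. So Theorem \ref{t-main} contains \cite[Theorem 1.1]{HT}. Condition {\bf(b1)} is one-sided, involves no derivative of $H$, and allows $A=at^{-p}$ for every $p<2$. Condition {\bf(b2)} holds if $N$ is compact or $\kappa=0$, and then nothing beyond {\bf(a1)} is asked of the domain.

Taking $H=0$ and $H=-2\Ric$ gives the following. Its first part answers the question on unbounded images raised in the introduction of \cite{HT}.

\begin{cor}
Assume {\bf(a3)}, and let $f$ be smooth with $e(f;g(0))\le e_0$.
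\begin{enumerate}
\item[(i)] If $g$ is a fixed complete metric with $\Ric\ge-kg$, $k\ge0$, then the flow exists as long as $\kappa_re_0\int_0^te^{2ks}ds<1$.
\item[(ii)] Let $g(t)$ be a complete Ricci flow. If $\Ric\le at^{-p}$ with $p<2$, or if {\bf(b2)} holds, then the flow exists for all $t\le T$ with $\kappa_re_0t<1$, and $e(F)\le e_0/(1-\kappa_re_0t)$.
\end{enumerate}
\end{cor}

Equality holds in \eqref{e-sharp} for the identity map from a round sphere shrinking by Ricci flow to the unit sphere. The existence time cannot be increased either. Note that $I=[0,\frac1{2(r-1)})$ in the next statement.

\begin{thm}\label{t-time}
Let $r=\min\{m,n\}\ge3$ and $T>\frac1{2(r-1)}$. There are data satisfying {\bf(a1)--(a3)}, {\bf(b1)} and {\bf(b2)}, with $K=0$, $\kappa=1$ and $e_0=r$, for which \eqref{e-flow} has no solution with bounded energy density on $M\times[0,T]$.
\end{thm}

Since {\bf(a1)} and {\bf(a3)} give uniqueness and the a priori bound \eqref{e-sharp}, one would expect them to give existence. They do not.

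\begin{thm}\label{t-non}
There exist
\begin{itemize}
\item complete metrics $g(t)$ on a noncompact manifold $M^6$, smooth on $M\times[0,T]$, with $H+2\Ric\ge0$;
\item a complete metric of bounded curvature on $N=\R\times S^3$;
\item a smooth map $f:M\to N$ with $\sup_Me(f;g(0))<\infty$,
\end{itemize}
such that for no $T'>0$ does \eqref{e-flow} have a solution with bounded energy density on $M\times[0,T']$.
\end{thm}

For existence, we first find a map $G$ which predicts the position of the solution up to a small fixed error. We write $F=\exp_Gv$, as Chen and Zhu \cite{CZ} do for the identity map, and solve a penalized equation on closed manifolds. Under {\bf(b1)} one can take $G=f$. Under {\bf(b2)} we build $G$ from the concentration of the heat kernel, discovered by Bamler \cite{Ba} for compact super Ricci flows.

We do not know whether the time is optimal for $r=2$, or whether the integrability in {\bf(b1)} can be weakened. Nor do we know whether the phenomenon of Theorem \ref{t-non} occurs for a genuine Ricci flow.

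Section \ref{s-pre} contains length estimates and maximum principles. Section \ref{s-heat} treats the linear heat equation and the penalized equation. Theorems \ref{t-main}, \ref{t-time} and \ref{t-non} are proved in Sections \ref{s-main}, \ref{s-time} and \ref{s-non}.

\section{Preliminary}\label{s-pre}

Assume {\bf(a1)} and {\bf(a3)}, and write $\Box=\p_t-\Delta_{g(t)}$. Inequalities for nonsmooth functions are meant in the barrier sense. Thus $\Box u\ge c$ at $(x_0,t_0)$, $t_0>0$, means that for each $\e>0$ some smooth $u_\e$ touches $u$ from above there, within $\{t\le t_0\}$, and has $\Box u_\e\ge c-\e$ at that point.

We replace $K$ by the least nonnegative function for which {\bf(a1)} holds. This only strengthens Theorem \ref{t-main}. The new $K$ is a supremum of continuous functions, hence lower semicontinuous. Therefore $\Box\lambda\ge K$ at every positive time.

\subsection{Estimates for lengths}

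Let $\ell_t$ and $d_t$ denote length and distance for $g(t)$. The next lemma collects second variation arguments of Perelman \cite[Lemma 8.3]{Pe}, Bamler \cite{Ba} and Hamilton \cite{Ha}. It does not use completeness.

\begin{lma}\label{l-length}
Let $\gamma:[0,d]\to M$ be a unit speed geodesic of $g(t_0)$, where $d,t_0>0$, and let $A>0$. The following hold at time $t_0$.
\begin{enumerate}
\item[(i)] Suppose $H\ge-Ag$ at $\gamma(s)$ for $s\le A^{-1/2}$. Then $\gamma$ lies in a family of curves $\gamma_x$ from $\gamma(0)$ to the points $x$ near $\gamma(d)$, such that $\ell=\ell_t(\gamma_x)$ is smooth and, at $\gamma(d)$,
$$
|\n\ell|=1,\qquad \Box\ell\ge-\tfrac12Kd-m\sqrt A-(m-1)/d .
$$
\item[(ii)] There is such a family with both end points $x,x'$ moving, for which $(\p_t-\Delta_x-\Delta_{x'})\ell^2\ge-Kd^2-5m$.
\item[(iii)] If $\gamma$ is minimizing and $H\ge-Ag$ along it, then $\p_t\ell_t(\gamma)\ge-\frac12Kd-2m\sqrt A$.
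\end{enumerate}
\end{lma}

\begin{proof}
Use the variations $\exp_{\gamma(s)}(\varphi(s)X(s))$, with $X$ parallel and $0\le\varphi\le1$. The trace of the second variation of length is
$$
S(\varphi)=\int_0^d\big[(m-1)\varphi'^2-\varphi^2\Ric(\gamma',\gamma')\big].
$$
Since $\p_t\ell=\frac12\int H(\gamma',\gamma')$, condition {\bf(a1)} gives
$$
\p_t\ell-S(\varphi)\ge-\tfrac12Kd+\tfrac12\int(1-\varphi^2)H(\gamma',\gamma')-(m-1)\int\varphi'^2 .
$$
For (i) take $\varphi=\min\{s/b,1\}$ with $b=\min\{d,A^{-1/2}\}$.

Part (iii) is trivial if $d\le2A^{-1/2}$. Otherwise take $\varphi=\min\{\sqrt A\,s,1,\sqrt A(d-s)\}$ and use $S(\varphi)\ge0$.

For (ii) use $\sin\frac{\pi s}{2d}$ for one end point and $\cos\frac{\pi s}{2d}$ for the other. Their squares add up to $1$, so
$$
(\p_t-\Delta_x-\Delta_{x'})\ell\ge-\tfrac12Kd-\frac{(m-1)\pi^2}{4d}.
$$
The claim follows because $\frac12(m-1)\pi^2+4\le5m$.
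\end{proof}

In the situation of (i), the distance $d$ from a fixed point satisfies
\begin{equation}\label{e-dist}
\Box d^2\ge-Kd^2-2m\sqrt A\,d-2m .
\end{equation}
This also holds where $d=0$, since $d^2$ is smooth there. The next statement is an analytic form of the non-explosion theorem of Kuwada and Philipowski \cite{KP}.

\begin{cor}\label{c-rho}
There is a continuous proper function $\rho:M\times[0,T]\to[0,\infty)$ with $\Box\rho\ge0$ and $|\n\rho|\le1$.
\end{cor}

\begin{proof}
Fix $p\in M$. As $t\to t_0$, $g(t)\to g(t_0)$ uniformly on each closed $g(t_0)$-ball. Hence $d=d_t(p,x)$ is continuous and proper on $M\times[0,T]$. Choose a constant $A_p\ge1$ with $H\ge-A_pg$ on $\{d\le1\}$. By \eqref{e-dist}, we can take $\rho=\log(1+d^2)+\lambda(t)+3m\sqrt{A_p}\,t$.
\end{proof}

\subsection{Maximum principles}

\begin{thm}\label{t-max}
Let $u$ be continuous and bounded above on $M\times[0,T']$, with $u(\cdot,0)\le0$. If $\Box u\le Cu$ wherever $u>0$, then $u\le0$.
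\end{thm}

\begin{proof}
Otherwise $e^{-Ct}u-\e(\rho+t)$ has a positive maximum for small $\e>0$. It occurs at a positive time, where $\Box$ of this function is at most $-\e$. This is impossible.
\end{proof}

The following local estimate is of the type used for harmonic maps into small balls, see \cite{Choi}.

\begin{lma}\label{l-bern}
Let $U$ carry a smooth family of possibly incomplete metrics. Let $\phi\ge0$ be continuous on $U\times[0,T']$, with $\{\phi\le1\}$ compact. On this set let $u\ge0$ and $0\le w\le\frac18$ be continuous, with $u\le B$ at $t=0$. Suppose that on $\{\phi<1,\ u>B\}$ the functions $u,w$ are smooth and
\begin{gather*}
\Box\phi\ge0,\qquad|\n\phi|\le B,\\
\Box u\le u^3+(B+K)u,\qquad\Box w\le-\tfrac12u^2,\qquad|\n w|\le Bu .
\end{gather*}
Then $(1-\phi)u\le C(B,K_0)$.
\end{lma}

\begin{proof}
Put $\eta=1-\phi$, $W=\frac14-w\in[\frac18,\frac14]$ and $Q=e^{-\lambda}u/W$. Where $u>B$,
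$$
\Box Q\le(B-u^2)Q+2\langle\n Q,\n W\rangle/W .
$$
At a positive maximum of $\eta Q$, either $u\le B$, or $t>0$ and $\n Q=-Q\n\eta/\eta$. In the second case
$$
0\le\frac{\Box(\eta Q)}{\eta Q}\le B-u^2+\frac{16B^2u}{\eta}+\frac{2B^2}{\eta^2}.
$$
So $\eta u\le C(B)$ at the maximum point, which bounds $\eta Q$ everywhere.
\end{proof}

\subsection{Maps into $N$}

Let $F$ solve \eqref{e-flow}. At most $r$ of the singular values $\mu_i$ of $dF$ are nonzero. The target curvature term in the Bochner formula \cite{ES,HT} is therefore at most $2\kappa\sum_{i\ne j}\mu_i^2\mu_j^2\le\kappa_re(F)^2$. Hence
\begin{equation}\label{e-bochner}
\Box e(F)\le-2|\n dF|^2+Ke(F)+\kappa_re(F)^2 .
\end{equation}
By Kato's inequality, $\Box|dF|\le\kappa|dF|^3+K|dF|$ where $dF\ne0$.

Multiplying $h$ by a constant does not change \eqref{e-flow}, so we may assume $\kappa\le1$ when convenient. Then $\exp_y$ is a local diffeomorphism on $\{w\in T_yN:|w|<\pi\}$. We give this ball the metric $\exp_y^*h$. By the Gauss lemma $|w|$ is $1$-Lipschitz, and a curve of length less than $\pi-|w|$ starting at $\exp_yw$ has a unique lift starting at $w$. By Hessian comparison,
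\begin{equation}\label{e-hess}
\n^2|w|^2\ge\exp_y^*h\quad\text{on }\{|w|\le1\}.
\end{equation}
Integrating twice, a geodesic of length $l$ in $\{|w|\le1\}$ with end points $w_0,w_1$ satisfies
\begin{equation}\label{e-chord}
l^2\le4(|w_0|^2+|w_1|^2).
\end{equation}

\section{Results on heat equations}\label{s-heat}

\subsection{The linear equation}

Solving Dirichlet problems on an exhaustion of $M$ gives the minimal fundamental solution of $\Box$. It defines measures $\nu_{x,t}$ of mass at most one with the following property. For bounded continuous $\psi$, the function $P\psi(x,t)=\int\psi\,d\nu_{x,t}$ solves the heat equation and is continuous up to $t=0$, with initial value $\psi$. Theorem \ref{t-max} gives $P1=1$, so the $\nu_{x,t}$ are probability measures.

\begin{prop}\label{p-linear}
\begin{enumerate}
\item[(i)] If $\psi$ is bounded and $1$-Lipschitz for $g(0)$, then $|\n P\psi|\le e^{K_0/2}$.
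\item[(ii)] $\displaystyle\iint\min\{d_0(z,z'),1\}^2\,d\nu_{x,t}(z)\,d\nu_{x,t}(z')\le5me^{K_0}t$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By uniform approximation we may assume that $\psi$ is smooth. Apply Lemma \ref{l-bern} to $u=c|\n P\psi|$, $w=(cP\psi)^2$ and $\phi=\rho/R$, with $c>0$ small. Letting $R\to\infty$ shows that $\n P\psi$ is bounded. Now apply Theorem \ref{t-max} to the subsolution $e^{-\lambda}|\n P\psi|^2-1$.

(ii) The product $M\times M$ satisfies {\bf(a1)}. The integral of $\min\{d_0,1\}^2$ against $\nu_{x,t}\otimes\nu_{x',t}$ is a bounded solution of its heat equation. By Lemma \ref{l-length}(ii), $e^{\lambda}d_t(x,x')^2+5me^{K_0}t$ is a supersolution. On the diagonal we use that $d_t^2$ is smooth, with $\Box d_t^2=-4m$. Compare the two functions by Theorem \ref{t-max} and set $x'=x$.
\end{proof}

\subsection{A semi-linear equation}

Assume $\kappa\le1$. Let $\hat M$ be a closed manifold with an arbitrary smooth family of metrics on $[0,T_1]$. Let $G:\hat M\times[0,T_1]\to N$ and $\chi:\hat M\to[0,1]$ be smooth. For a section $v$ of $G^*TN$ put
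$$
F=\exp_Gv,\qquad \xi=-\frac d{ds}\Big|_{s=1}\exp_G(sv).
$$
For a constant $\Lambda>0$ consider
\begin{equation}\label{e-pen}
\p_tF=\tau(F)+\Lambda\chi\xi,\qquad v(\cdot,0)=0 .
\end{equation}

\begin{lma}\label{l-pen}
There is a smooth solution with $|v|\le\frac14$ on an interval $[0,t_1]$, where either $t_1=T_1$ or $\max|v(\cdot,t_1)|=\frac14$. If $\Lambda$ is large enough, then $|v|\le\frac1{40}$ on $\{\chi=1\}\times[0,t_1]$.
\end{lma}

\begin{proof}
For $|v|<\pi$, \eqref{e-pen} is a semi-linear parabolic system for $v$ with scalar principal part. It has a solution for a short time, which continues while $|v|\le\frac14$ and $dF$ stays bounded, see \cite{LSU}.

Locally $|v|^2$ is a smooth function of $(x,t,F)$. Its gradient in the last variable is $-2\xi$, and its Hessian in that variable is at least $h$ by \eqref{e-hess}. Its derivatives are bounded on the compact set $\{|v|\le\frac14\}$. Hence
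\begin{equation}\label{e-v}
\Box|v|^2\le-\tfrac34e(F)+C_1-2\Lambda\chi|v|^2 ,
\end{equation}
with $C_1$ independent of $\Lambda$. The last term of \eqref{e-pen} adds at most $C\Lambda(1+e(F))$ to the Bochner formula. So Lemma \ref{l-bern} applies with $\phi=0$, $u=|dF|$, $w=|v|^2$ and $B$ large. It bounds $dF$, which proves the first claim.

Suppose the maximum of $|v|^2-\frac1{16}(1-\chi)$ exceeds $\frac1{1600}$. At the maximum point $t>0$, $|v|^2>\frac1{1600}$ and $\chi>\frac1{100}$. This contradicts \eqref{e-v} when $\Lambda$ is large.
\end{proof}

\section{Existence and uniqueness of the harmonic map heat flow}\label{s-main}

\subsection{A priori estimates}

\begin{lma}\label{l-energy}
A solution with bounded energy density on $M\times[0,T']$, $T'\in I$, satisfies \eqref{e-sharp}.
\end{lma}

\begin{proof}
By \eqref{e-bochner}, $u=e^{-\lambda}e(F)$ satisfies $\Box u\le\kappa_re^\lambda u^2$. The function $b=e_0/(1-\kappa_re_0\int_0^te^\lambda)$ solves $b'=\kappa_re^\lambda b^2$. Both are bounded, so Theorem \ref{t-max} applies to $u-b$.
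\end{proof}

The test function in the next proof is taken from \cite{HT}. Only the localization is different.

\begin{lma}\label{l-tension}
Theorem \ref{t-main}(iii) holds.
\end{lma}

\begin{proof}
Write $\tau=\tau(F)$ and $b=|\n dF|$, so that $|\tau|\le\sqrt m\,b$. Differentiating \eqref{e-flow} in time gives, where $\tau\ne0$,
$$
\Box|\tau|\le\kappa E|\tau|+|H|\,b+C(m)|\n H|\sqrt E .
$$
By this and \eqref{e-bochner}, $Q=t|\tau|+\sqrt t\,e^{-\lambda}e(F)$ satisfies
$$
\Box Q\le C_1(b+t^{-1/2})-2e^{-K_0}\sqrt t\,b^2\le C_2t^{-1/2}-e^{-K_0}\sqrt t\,b^2 .
$$
The constants $C_1,C_2$ have the dependence stated in the theorem.

Let $Z=Q-(2C_2+E)\sqrt t$. Where $Z>0$ we have $Z\le t|\tau|$, and so $\Box Z\le-cZ^2$ for some $c>0$. Put $\eta=(1-\rho/R)_+$. At a positive maximum of $\eta^2Z$,
$$
0\le-c\eta^2Z^2+8Z|\n\eta|^2 .
$$
Thus $\eta^2Z\le8/(cR^2)$ everywhere. Letting $R\to\infty$ gives $Z\le0$.
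\end{proof}

\subsection{Uniqueness}

The injectivity radius of $N$ may be zero, so we cannot work with the distance between two solutions. Instead we continue a geodesic joining them along paths in $M$.

\begin{prop}\label{p-unique}
Two solutions $F_1,F_2$ of \eqref{e-flow} on $M\times[0,T']$ with $|dF_i|\le L$ are equal.
\end{prop}

\begin{proof}
Assume $\kappa\le1$, and let $p,A_p$ be as in the proof of Corollary \ref{c-rho}. We prove equality on an interval $[0,T_1]$ whose length depends only on $m,L,K_0,A_p$. The argument can then be repeated.

Let
$$
\mathcal E=\{(x,t,v):\ v\in T_{F_1(x,t)}N,\ |v|<1,\ \exp v=F_2(x,t)\}.
$$
The projection $\mathcal E\to M\times[0,T']$ is a local diffeomorphism, and it is proper on $\{|v|\le\frac12\}$. A normal Jacobi field $J$ along a geodesic of length $l<1$ in $N$ has index form at least
$$
\int_0^l\big(|J|'^2-|J|^2\big)\ge-\tan(l/2)\big(|J(0)|^2+|J(l)|^2\big).
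$$
So the variation formulas give, on $\mathcal E\cap\{v\ne0\}$,
\begin{equation}\label{e-two}
|\n|v||\le2L,\qquad\Box|v|\le2L^2|v| .
\end{equation}

Let $\gamma$ be a Lipschitz path starting at $p$. Starting from $(p,0,0)$, lift to $\mathcal E$ the path $\{p\}\times[0,t]$ followed by $\gamma\times\{t\}$. Let $V(\gamma,t)$ be the final value of $|v|$, and put $V=1$ if there is no lift. At pairs with $V<1$, the function $V$ is continuous for the uniform topology on paths. It is also unchanged by small deformations of $\gamma$ with fixed end points.

Put $\hat\ell=e^{\lambda(t)/2}\ell_t(\gamma)$ and $\alpha=16L+1$. For $R\ge1$ let
$$
b(l,t)=\frac{e^{Ct}\cosh\alpha l}{4\cosh\alpha R},\qquad C=me^{K_0}\big(\alpha\sqrt{A_p}+\alpha^2\big)+2L^2+1,
$$
and let $T_1=\min\{T',C^{-1}\log2\}$. Then $b\le\frac12$ on $[0,R]\times[0,T_1]$, and $\p_lb(R,t)>2L$. We claim that
\begin{equation}\label{e-claim}
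V(\gamma,t)<b(\hat\ell,t)\quad\text{whenever }\hat\ell\le R,\ t\le T_1 .
\end{equation}
Letting $R\to\infty$ then gives $V=0$, and hence $F_1=F_2$.

Suppose \eqref{e-claim} fails, and let $t_*$ be the infimum of the times at which it does. We first check that $V\le b$ at time $t_*$ for all paths with $\hat\ell\le R$. If $t_*=0$, then $V=0$. If $t_*>0$, then $\{p\}\times[0,t_*]$ lifts, by properness. Every strictly shorter initial segment of $\gamma$ which lifts has $V\le b\le\frac12$, by continuity from earlier times. By properness again, all of $\gamma$ lifts and $V\le b$.

Take paths violating \eqref{e-claim} at times tending to $t_*$, parametrized with constant speed. By the Arzel\`a--Ascoli theorem and lower semicontinuity of length, we obtain a path $\gamma$ with $\hat\ell\le R$ and $V=b$ at time $t_*$. In particular $t_*>0$.

If $\hat\ell=R$, then removing a short final piece of $\gamma$ decreases $b$ by more than it decreases $V$. This is impossible, so $\hat\ell<R$. Since $b$ is strictly increasing in $l$, no small deformation with fixed end points shortens $\gamma$. Thus $\gamma$ is a geodesic or a constant path.

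Let $\gamma_x$ be the family in Lemma \ref{l-length}(i), or the short geodesics from $p$ if $\gamma$ is constant. As a function of $(x,t)$, $b(\hat\ell(\gamma_x,t),t)$ touches $|v|$ from above within $\{t\le t_*\}$. By Lemma \ref{l-length}(i) and $\sinh s\le s\cosh s$, it satisfies $\Box b\ge(2L^2+1)b$ at the touching point. For constant $\gamma$ this follows from $\Box d^2=-2m$. This contradicts \eqref{e-two}.
\end{proof}

\subsection{Short time existence}

The existence statement reduces to the following.

\begin{prop}\label{p-step}
Assume $\kappa\le1$. Assume also that {\bf(b1)} holds or that $\operatorname{inj}(N)\ge\pi$. For every $L\ge1$ there is $T_1>0$ with the following property. If $t_0<T$ and $f$ is smooth with $|df|_{g(t_0)}\le L$, then the flow starting from $f$ at time $t_0$ has a solution with bounded energy density on $M\times[t_0,\min\{T,t_0+T_1\}]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t-main}, assuming Proposition \ref{p-step}]
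Parts (i) and (iii) have been proved. For (ii), suppose first that {\bf(b1)} holds or that $\operatorname{inj}(N)>0$. After scaling $h$, Proposition \ref{p-step} applies.

Fix $T'\in I$, and let $L^2\ge1$ bound the right side of \eqref{e-sharp} on $[0,T']$. Apply the proposition repeatedly. Consecutive solutions join smoothly, since the equation determines all time derivatives. After each step, Lemma \ref{l-energy} restores the bound $|dF|\le L$. So we reach $T'$ in finitely many steps. By uniqueness, the solutions for different $T'$ agree.

Under {\bf(b2)}, lift $f$ to a map between the universal covers and solve there. By Proposition \ref{p-unique} the solution is equivariant, so it descends to $M$.
\end{proof}

\subsection{Proof of Proposition \ref{p-step}}

Translate time so that $t_0=0$. The number $T_1$ will depend only on $m,K_0,L$ and, under {\bf(b1)}, on the modulus of continuity of $\int_0^t\sqrt A$. In particular it does not depend on $t_0$. Time intervals are truncated at $T$ without further mention.

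Let $G:M\times[0,T_1]\to N$ be smooth. A \emph{chart} for $G$ consists of a local diffeomorphism $\varpi:U\to M$, a point $y\in N$, a continuous function $\phi\ge0$ on $U\times[0,T_1]$ with $\{\phi\le1\}$ compact, and a continuous map $\wt G:\{\phi\le1\}\to T_yN$. We require
$$
\exp_y\wt G=G\circ\varpi,\qquad|\wt G|\le\tfrac1{40},
$$
and, for the pulled-back metrics,
$$
\Box\phi\ge0,\qquad|\n\phi|\le B\qquad\text{on }\{\phi<1\}.
$$
The \emph{core} of the chart is the image of $\{\phi<\frac1{20}\}$ in $M\times[0,T_1]$. It is open.

\begin{lma}\label{l-chart}
For suitable $T_1$ and $B$ there is a smooth $G$ with $G(\cdot,0)=f$ such that the cores of its charts cover $M\times[0,T_1]$.
\end{lma}

\begin{proof}
Put $\delta=1/(80L)$.

\emph{Case 1: {\bf(b1)} holds.} Let $G(x,t)=f(x)$. Fix $z\in M$, put $y=f(z)$, and let $U$ be the component of
$$
\{(x,w)\in M\times T_yN:\ |w|<1,\ \exp_yw=f(x)\}
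$$
containing $\wt z=(z,0)$. Let $\varpi(x,w)=x$ and $\wt G=w$. Let $\wt d_t$ be the distance from $\wt z$ in $U$. On $\mathcal B=\{\wt d_0\le\delta\}$ we have $|w|\le L\delta<\frac1{40}$, so $\mathcal B$ is compact.

We argue as in the shrinking balls lemma of Simon and Topping \cite{ST}. Let $l(t)$ be the $g(t)$-distance from $\wt z$ to $\{\wt d_0=\delta\}$, or $+\infty$ if this set is empty. When finite, $l$ is Lipschitz in $t$ and is attained by a minimizing geodesic in $\mathcal B$. By Lemma \ref{l-length}(iii), for $T_1$ small,
$$
e^{\lambda(t)/2}l(t)\ge\delta-2me^{K_0/2}\int_0^t\sqrt A\ge\frac\delta2 .
$$
Define
$$
\phi=\min\Big\{2,\ 8\delta^{-2}e^{\lambda}\wt d_t^{\,2}+16me^{K_0}\delta^{-2}\int_0^t(1+\sqrt A)\Big\}.
$$
Where $\phi<2$ we have $\wt d_t<l(t)$, so $\wt d_t$ is attained by a geodesic in $\mathcal B$. Hence $\phi$ is continuous, $\{\phi\le1\}$ is compact, and $|\n\phi|\le B(L,K_0)$. By \eqref{e-dist}, $\Box\phi\ge0$. For $T_1$ small the core contains $\{z\}\times[0,T_1]$.

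\emph{Case 2: $\operatorname{inj}(N)\ge\pi$.} For $z\in M$ let $\phi_z=\delta^{-1}P(\min\{d_0(z,\cdot),1\})$. By Proposition \ref{p-linear}(ii), if $T_1$ is small then $\int\phi_z(q)\,d\nu_q(z)<\frac1{20}$ for all $q\in M\times[0,T_1]$. So the sets $O_z=\{\phi_z<\frac1{20}\}$ cover $M\times[0,T_1]$. Integrating the triangle inequality against $\nu_q$ shows that
\begin{equation}\label{e-close}
\phi_z(q)\le1,\ \ \phi_{z'}(q)\le1\quad\Longrightarrow\quad d_N(f(z),f(z'))\le2L\delta=\tfrac1{40}.
\end{equation}

The set $O_*=\{(x,t):\phi_x(x,t)<\frac1{20}\}$ is an open neighborhood of $M\times\{0\}$. Choose a locally finite partition of unity $\zeta_*,\zeta_i$ subordinate to $O_*$ and sets $O_{z_i}\cap\{t>0\}$. Let $G(x,t)$ be the Riemannian center of mass \cite{Ka} of the points $f(x),f(z_i)$ with weights $\zeta_*,\zeta_i$.

If $\phi_z(x,t)\le1$, then by \eqref{e-close} all points of positive weight lie in the closed convex ball of radius $\frac1{40}$ about $f(z)$. So $G$ is well defined and smooth, and $G(x,t)$ lies in that ball. Also $G(\cdot,0)=f$.

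Given $q\in O_z$, take $U=M$, $y=f(z)$, $\wt G=\exp_y^{-1}G$ and $\phi=\phi_z+\e\rho$. Here $\e\in(0,1)$ is so small that $\phi(q)<\frac1{20}$. By Proposition \ref{p-linear}(i), this is a chart with $B=\delta^{-1}e^{K_0/2}+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-step}]
Let $G$ be given by Lemma \ref{l-chart}, and let $\mathcal D\subset M$ be a compact domain. By doubling a larger domain, embed a neighborhood of $\mathcal D$ in a closed manifold $\hat M$. Extend the metrics to $\hat M$, and extend $G$ by composing it with a smooth folding map. Choose $\chi$ with $\chi=1$ outside the interior of $\mathcal D$. If $M$ is closed, take $\hat M=\mathcal D=M$ and $\chi=0$.

Let $F=\exp_Gv$ be the solution on $[0,t_1]$ given by Lemma \ref{l-pen}, with $\Lambda$ large. We show that $|v|<\frac14$ everywhere, so that $t_1=T_1$. This is known outside $\mathcal D$. Let $q\in\mathcal D\times[0,t_1]$, and take a chart with $q$ in its core. On the compact set
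$$
\mathcal K=\{\phi\le1\}\cap\big(\varpi^{-1}(\mathcal D)\times[0,t_1]\big)
$$
lift the geodesic $\exp_G(sv)$ to $T_yN$, starting at $\wt G$. Its end point $\wt F$ is a lift of $F$, with $|\wt F|\le\frac{11}{40}$.

By convexity along the lifted geodesic, the derivative of $|w|^2$ at $\wt F$ in the direction $\xi$ is at most $|\wt G|^2-|\wt F|^2$. So \eqref{e-hess} gives
\begin{equation}\label{e-lift}
\Box|\wt F|^2\le-e(F)+\Lambda\chi\big(|\wt G|^2-|\wt F|^2\big).
\end{equation}
Consider $|\wt F|^2-(\frac2{40})^2-(\frac{11}{40})^2\phi$ on $\mathcal K$. It is nonpositive at $t=0$, on $\{\phi=1\}$, and over $\p\mathcal D$, where $|v|\le\frac1{40}$. By \eqref{e-lift} it is a subsolution wherever it is positive. Hence it is nonpositive on $\mathcal K$. By \eqref{e-chord},
$$
|v(q)|^2\le\frac4{1600}\Big(1+4+\frac{121}{20}\Big)<\frac1{16}.
$$
Thus $t_1=T_1$.

Now choose $\mathcal D_j,\chi_j$ so that the sets $\{\chi_j=0\}$ exhaust $M$, and let $F_j$ be the resulting solutions. For a fixed chart and large $j$, $F_j$ solves \eqref{e-flow} on the image of $\{\phi\le1\}$. Apply Lemma \ref{l-bern} with $u=|dF_j|$ and $w=|\wt F_j|^2<\frac18$. It gives $|dF_j|\le C(B,L,K_0)$ on the core.

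Each compact set is covered by finitely many cores, and $d_N(F_j,G)\le\frac14$. Parabolic estimates \cite{LSU} therefore bound all derivatives of $F_j$ on compact subsets of $M\times[0,T_1]$. A subsequence converges to a solution of \eqref{e-flow} with $|dF|\le C(B,L,K_0)$.
\end{proof}

\section{Sharpness of the existence time}\label{s-time}

Let $g_S$ be the unit round metric on $S^r$, $r\ge3$. We use the following case of a theorem of Chen and Ding \cite{CD}. There is $\e_0>0$ such that the harmonic map heat flow of a smooth degree one map $(S^r,g_S)\to(S^r,g_S)$ with energy less than $\e_0$ blows up in finite time.

\begin{proof}[Proof of Theorem \ref{t-time}]
Conformal dilations of $S^r$ have arbitrarily small energy. So there is a metric $g_1=e^{2w}g_S$, isometric to $g_S$, for which the identity $(S^r,g_1)\to(S^r,g_S)$ has energy less than $\e_0/2$. Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\bar g(s)=e^{2\beta(s/\e)w}g_S$.

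Let $\bar F$ be the flow from $(S^r,\bar g(s))$ to $(S^r,g_S)$ which equals the identity for $s\le0$. We have
$$
\tau_{\bar g}(\bar F)=b\,\tau_{g_1}(\bar F)+d\bar F(Y),
$$
where $b\ge c>0$ and $|Y|\le C$ independently of $\e$. Hence the energy $E_1$ of $\bar F$ with respect to $g_1$ satisfies $E_1'\le CE_1$. Fix $\e$ with $e^{C\e}\le2$. If $\bar F$ exists until $s=\e$, then $E_1(\e)<\e_0$. In either case there is $s_*<\infty$ such that $\bar F$ does not exist up to $s_*$.

Choose a smooth function $\mu(s)$, equal to $-2(r-1)$ for $s\le-1$ and to a large positive constant for $s\ge0$, such that $\mu\bar g+\p_s\bar g+2\Ric(\bar g)\ge0$. For $s_0<-1$ put
$$
\sigma(s)=\exp\int_{s_0}^s\mu,\qquad t(s)=\int_{s_0}^s\sigma,\qquad g(t)=\sigma(s)\bar g(s).
$$
Then $g(t)$ is defined for all $t\ge0$, with $g(0)=g_S$ and $\p_tg+2\Ric\ge0$. The flow along $g(t)$ starting from the identity is $\bar F$ reparametrized. As $s_0\to-\infty$, $t(s_*)\to\frac1{2(r-1)}$. So we can arrange that $t(s_*)<T$.

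Finally let $M=S^r\times\R^{m-r}$ and $N=S^r\times\R^{n-r}$, with the product metrics, and let $f(x,x')=(x,0)$. By Proposition \ref{p-unique}, a solution with bounded energy density would be independent of $x'$. Its first component would continue $\bar F$ beyond $s_*$, which is impossible.
\end{proof}

\section{An example of nonexistence}\label{s-non}

We now prove Theorem \ref{t-non}. The domain is made of very small $2$-tori, and $f$ maps them to $N$ in a way that cannot be undone through short loops. Two surgeries, each killing one generator of the torus, come in from infinity in finite time. Once they are present, no Lipschitz continuation of $f$ exists. To keep the manifold fixed, the surgeries run as a relay, and each one travels only a finite distance.

The surgery is related to that of Sha and Yang \cite{SY}. The arrival from infinity is suggested by Topping's contracting cusp \cite{To}.

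In this section $c,C$ are absolute positive constants. We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac32]$ and $\chi=0$ on $[2,\infty)$. It suffices to arrange $H+2\Ric\ge-Cg$. Indeed, $e^{Ct}g$ then satisfies $H+2\Ric\ge0$ in the time variable $(e^{Ct}-1)/C$.

\subsection{Holes}

Let $\T=\R^2/(2\pi\Z)^2$, with coordinates $\theta_1,\theta_2$. Let $\bfe_1,\bfe_2$ be the standard basis of $\Z^2$. Let $Y=\R\times(\R/10\Z)^3$, with points $y=(s,y')$. We denote the last coordinate by $x\in[-5,5)$ and its unit vector by $\bn$.

A \emph{background} is a metric $\Omega(s)^2(dy^2+k(s))$ on $Y\times\T$. Here $k(s)$ is a translation invariant metric on $\T$, $\frac12\le\Omega\le1$, and
$$
|\Omega'|,\ |\Omega''|,\ |k'|_k,\ |k''|_k\le10 .
$$
The curvature of a background is bounded by $C$.

Let $p\in Y$ and let $b\in\Z^2$ be primitive. To make a \emph{hole of type $b$} at $p$, replace $\{p\}\times\T$ by $S^3\times(\T/\R b)$, so that $\varrho=|y-p|$ and the angle along $b$ become polar coordinates on $\R^2$. A diffeomorphism of $Y$ which is a composition of a translation and a dilation near each hole lifts to the resulting manifolds.

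For constant $k$, write $k=l^2\vartheta^2+k^\perp$, where $l=|b|_k$, $\vartheta(b)=1$ and $k^\perp(b,\cdot)=0$. The metric
\begin{equation}\label{e-schw}
d\varrho^2+R^2g_{S^3}+\frac{l^2\varrho^2}{R^2}\,\vartheta^2+k^\perp,\qquad R^2=\varrho^2+l^2,
\end{equation}
is smooth across the hole. It is Ricci flat, being locally the product of a line and the five-dimensional Riemannian Schwarzschild metric. To \emph{cut off at radius} $\varrho_0\ge l$, use $R^2=\varrho^2+l^2\chi(\varrho/\varrho_0)$ instead. The result equals $dy^2+k$ for $\varrho\ge2\varrho_0$, and it has $|\Ric|\le Cl^2/\varrho_0^4$.

Put $\mathcal Pu=4\n^2u+(\Delta u)g$. In dimension six,
\begin{equation}\label{e-conf}
\Ric(e^{-2u}g)\ge\Ric(g)+\mathcal Pu-4|du|^2g .
\end{equation}
For \eqref{e-schw} put $\varsigma=l^2/R^2$. The eigenvalues of $R^{3/2}\n^2R^{1/2}$ are $\frac\varsigma2-\frac{1-\varsigma}4$, $\frac\varsigma2$, $0$, and $\frac{1-\varsigma}2$ with multiplicity three. Their sum is $\varsigma+\frac54(1-\varsigma)$. Therefore
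\begin{equation}\label{e-P}
\mathcal P(R^{1/2})\ge\tfrac14R^{-3/2}g .
\end{equation}
The same holds on flat $\R^4\times\T$, with $R=\varrho$ and $\varsigma=0$.

Let $\Gamma=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The next lemma lets a pair of holes change its types.

\begin{lma}\label{l-top}
After replacing $\Gamma$ by a positive power, the following holds for each $j$. The manifold $\R^4\times\T$ with holes of types $\bfe_1,\bfe_2$ at $\pm\bn$ is diffeomorphic to the one with holes of types $\Gamma^j\bfe_1,\Gamma^j\bfe_2$ at $\pm\bn$. The diffeomorphism $\Psi_j$ can be taken to be the identity over $\{|z|\ge\frac54\}$.
\end{lma}

\begin{proof}
Adding $\{\infty\}\times\T$ to the first manifold gives $S^3\times S^3$. The part over $\{|z|\ge\frac54\}\cup\{\infty\}$ is the image of an embedding $\iota$ of $B^4\times\T$.

All maps $\T\to S^3\times S^3$ are homotopic. By Whitney's theorem \cite{Wh}, homotopic embeddings of a closed $d$-manifold in a manifold of dimension at least $2d+2$ are isotopic. The set $[\T,O(4)]$ is finite, because $\pi_0,\pi_1,\pi_2$ of $O(4)$ are finite. By uniqueness of tubular neighborhoods, the embeddings $\iota\circ(\mathrm{id}\times\Gamma^i)$ therefore fall into finitely many ambient isotopy classes.

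So for some $i>0$ there is a diffeomorphism $\Psi$ with $\Psi\circ\iota=\iota\circ(\mathrm{id}\times\Gamma^i)$. Replace $\Gamma$ by $\Gamma^i$ and take $\Psi_j=(\mathrm{id}\times\Gamma^j)\circ\Psi^{-j}$.
\end{proof}

Let $q_j$ be the metric on $\T$ for which $\Gamma^j\bfe_1,\Gamma^j\bfe_2$ are orthonormal. Let $\omega$ be an expanding eigenvector of $\Gamma$, and let $\mu\in(0,1)$ be the other eigenvalue. Let $\varphi$ be a $q_0$-unit covector with $\varphi(\omega)=0$. Then $\varphi\circ\Gamma=\mu\varphi$, so
\begin{equation}\label{e-phi}
\varphi^2\le\mu^{2j}q_j .
\end{equation}
Passing to a further power of $\Gamma$, we may assume that $\mu$ is as small as we like.

\subsection{A moving pair of holes}

We first fix a function $W$ on $\R^4$. Let $\varrho_\pm=|z\mp\bn|$ and $\varrho=\min\varrho_\pm$. Start with $\varrho_+^{1/2}+\varrho_-^{1/2}$. Near $\pm\bn$, use $\chi(\varrho_\pm/a)$ to interpolate the term $\varrho_\mp^{1/2}$ to the constant $\sqrt2$. This changes the Hessian by $O(1/a)$ on $\{\varrho\le2a\}$. So by \eqref{e-P}, for a small absolute constant $a$, the resulting function satisfies
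\begin{equation}\label{e-W}
\mathcal PW\ge\tfrac18\varrho^{-3/2}g,\qquad|\n^iW|\le C\varrho^{\frac12-i}\quad(i=1,2)
\end{equation}
on flat $\R^4\times\T$.

Now take a background with $k=\sigma(s)^2q_j$ and $\sigma\le\mu$ on $[s_0-1,s_0+1]$. Put
$$
z=y-(s_0,0),\qquad V=\sigma(s_0)^{-1/20},\qquad D=\sigma(s_0)^{1/2}=V^{-10}.
$$
We modify the background in three steps.
\begin{enumerate}
\item Evaluate $\Omega$ and $\sigma$ at $s-\chi(|z|/2D)(s-s_0)$ instead of $s$. They are now constant on $\{|z|\le3D\}$.
\item Insert holes of types $\Gamma^j\bfe_1,\Gamma^j\bfe_2$, in either order, at $z=\pm D\bn$, cut off at radius $aD/2$. Call the resulting metric $g'$. It includes the factor $\Omega^2$.
\item Let $w=D^{1/2}W(z/D)$, with the term $\varrho^{1/2}$ replaced by $R^{1/2}$ within distance $aD$ of each hole. Put
$$
u=V^{-3}\chi(V^2|z|)\,w,\qquad g[s_0]=e^{-2u}g'.
$$
\end{enumerate}
Then $g[s_0]$ is $\T$-invariant, and it equals the background for $|z|\ge2V^{-2}$.

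Let $s_0$ depend on $t$, and put
$$
X=\chi(|z|/D)\Big(\dot s_0\,\p_s+\frac{\dot D}{D}\,z\Big).
$$
The flow of $X$ preserves the coordinates $z/D$ on $\{|z|\le\frac32D\}$. So it identifies the manifolds at different times.

\begin{lma}\label{l-move}
If $\mu$ is small and $|\dot s_0|\le V$, then $g=g[s_0(t)]$ satisfies
$$
\p_tg+\mathcal L_Xg+2\Ric(g)\ge-Cg .
$$
In particular $\Ric(g[s_0])\ge-Cg[s_0]$.
\end{lma}

\begin{proof}
Away from the holes, let $R$ be the coordinate distance to the nearer hole. The holes have $l=\sigma(s_0)=D^2$, so cutting them off changes the Ricci curvature by at most $C$. Thus $\Ric(g')\ge-C$, except on $\{3D\le|z|\le4D\}$, where $\Ric(g')\ge-C/D=-CV^{10}$.

On $\{|z|\le2V^{-2}\}$ we have, with respect to $g'$,
$$
\mathcal Pw\ge cR^{-3/2}g',\qquad|dw|\le CR^{-1/2}.
$$
Within distance $aD/2$ of a hole this follows from \eqref{e-P}. Elsewhere it follows from \eqref{e-W}. Indeed, the holes cause a relative error $O(l^2/D^2)$, and the Christoffel symbols coming from $\Omega$ and $\sigma$ cause an error $O(R^{-1/2})$.

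On $\{|z|\le4D\}$ we have $V^{-3}R^{-3/2}\ge cV^{12}$. On $\{|z|\ge V^{-2}\}$ the first two derivatives of $u$ are bounded by $C$. So \eqref{e-conf} gives $\Ric(g)\ge-Cg$ everywhere, and
\begin{equation}\label{e-gain}
\Ric(g)\ge(cV^{-3}R^{-3/2}-C)g\quad\text{on }\{|z|\le V^{-2}\}.
\end{equation}

It remains to bound $\p_tg+\mathcal L_Xg$. The logarithmic time derivatives of $\Omega(s_0)$, $\sigma(s_0)$, $V$ and $D$ are $O(V)$.
\begin{itemize}
\item On $\{|z|\le\frac32D\}$ it is $O(V)$, as one sees from \eqref{e-schw} in the coordinates $z/D$.
\item On $\{\frac32D\le|z|\le4D\}$ it is $O(V/D)=O(V^{11})$.
\item On $\{|z|\ge4D\}$ it equals $-2(\p_tu)g$. Here $|\p_tu|\le CV^{-2}R^{-1/2}$, and $R\le CV^{-2}$ on the support of $u$. So $|\p_tu|\le CV^{-4}R^{-3/2}$.
\end{itemize}
For large $V$ these terms are absorbed by \eqref{e-gain} on $\{|z|\le V^{-2}\}$. Outside this set they are bounded by $C$.
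\end{proof}

From now on we pull $g[s_0]$ back by $\Psi_j$, acting in the coordinates $z/D$. The underlying manifold then has holes of types $\bfe_1,\bfe_2$. Lemma \ref{l-move} still holds, because $\Psi_j$ commutes with the flow of $X$. In the coordinates $z/D$ on $\{|z|\le\frac32D\}$, formula \eqref{e-schw} gives
\begin{equation}\label{e-compare}
c_j\,\sigma(s_0)^2\,\mathfrak g\le g[s_0]\le C_jD^2\,\mathfrak g .
\end{equation}
Here $\mathfrak g$ is a fixed smooth metric. The constants $c_j,C_j>0$, here and below, depend only on $j$.

\subsection{The initial data}

Let $\e_j\ll\mu^j$ be positive numbers. Each will be subject to finitely many smallness conditions depending only on $j$. Divide $\{s\ge0\}$ into consecutive intervals $I_1,J_2,I_2,J_3,\dots$. We define a background which is constant for $s\le0$ and near the ends of these intervals.

On $I_j$, let $\Omega=1$ and $k=\sigma^2q_j$. The function $\sigma$ rises from $\e_j$ to $\mu^j$, equals $\mu^j$ on a unit interval, and falls to $\e_{j+1}$. We take $|(\log\sigma)'|=1$ outside a set of bounded length, so that
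\begin{equation}\label{e-ridge}
\int_{I_j}\sigma^{1/20}\,ds\le C\mu^{j/20}.
\end{equation}

On $J_j$, from left to right, $k$ is scaled down from $\e_j^2q_{j-1}$ to $\e_j^{40}q_{j-1}$ and is deformed to $\e_j^{40}q_j$. It keeps this value on a long interval beginning at a point $s_j-5$, and is then scaled up to $\e_j^2q_j$. Let $\Omega=\frac12$ for $|s-s_j|\le4$ and $\Omega=1$ for $|s-s_j|\ge5$.

We also need an \emph{inflated} background $dy^2+k^+$ on $J_j$. Let $k^+=\e_j^2q_{j-1}$ for $s\le s_j+5$. Deform it to $\e_j^2q_j$ while $k$ still equals $\e_j^{40}q_j$, and keep it constant afterwards. All this can be done with $|J_j|\le C_j+C|\log\e_j|$. For small $\e_j$ we have $k\le k^+$, the tori over $J_j$ have diameter at most $\mu^j$ in both backgrounds, and
\begin{equation}\label{e-valley}
|J_j|\,\e_j^{1/20}\le2^{-j}.
\end{equation}

For each $j\ge2$, insert hole number $j$ at $(s_j,-5\e_j^2\bn)$ in the uninflated background, cut off at radius $\e_j^2$. Its type is $\bfe_1$ for odd $j$ and $\bfe_2$ for even $j$. This defines a complete manifold $(M,g(0))$. These holes have $l\le C_j\e_j^{20}$, so $\Ric(g(0))\ge-C$.

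For the target, let $\T$ act on $S^3\subset\mathbb C^2$ in the standard way. Then $\omega$ defines a nowhere zero Killing field. On $N=\R\times S^3$ put
$$
h=d\zeta^2+g_{S^3}|_{\omega^\perp}+(\cosh\zeta)^{-2}\,g_{S^3}|_{\R\omega}.
$$
This is the usual collapse along a Killing field, see \cite{CG}, and $h$ is complete. Locally it is a Riemannian submersion with a fixed base and a fixed connection. The fibers have length element $|\omega|/\cosh\zeta$, which is bounded and has bounded logarithmic derivatives. So $h$ has bounded curvature, and the orbits of $\omega$ have bounded geodesic curvature.

Define
$$
f(y,\theta)=\big(\zeta(s),\ e^{i\theta_1}\cos\beta(s),\ e^{i\theta_2}\sin\beta(s)\big),
$$
where $\beta$ and $\zeta\ge0$ are smooth, with bounded derivatives, and are chosen as follows. On $J_j$, $\beta=\frac\pi2$ for odd $j$ and $\beta=0$ for even $j$. The function $\beta$ varies only on the unit intervals where $\sigma=\mu^j$. The function $\zeta$ satisfies $\zeta\ge5s$ and is constant on each $[s_j-1,s_j+1]$. Then
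$$
f^*h\le C\big(ds^2+\sin^2(2\beta)\,\varphi^2+e^{-2\zeta}q_0\big).
$$
By \eqref{e-phi}, and since $k(s)\ge e^{-10s}k(0)$ for $s\ge0$, this is at most a constant times the background. Near a hole of type $b$, $f$ depends only on the coordinate of $\T/\R b$. So $f$ is smooth there, and $f^*h$ is at most the same constant times $k^\perp$. Hence $f:M\to N$ has bounded energy density.

\subsection{The family of metrics}

The flow consists of the steps
$$
\dots,\ \text{run }j,\ \text{exchange }j,\ \text{run }j-1,\ \dots,\ \text{run }2,
$$
in this order.

\emph{Run $j$.} The background is inflated on $J_i$ for $i>j$. Holes $2,\dots,j$ are in their initial positions. For $i>j$, hole $i+2$ rests at $(s_i,5\e_i^{1/10}\bn)$, cut off at radius $\e_i^{1/10}$. It has $l\le C_i\e_i$, so $|\Ric|\le1$ near it. Holes $j+2$ and $j+1$ form the pair of Lemma \ref{l-move}, at $z=D\bn$ and $z=-D\bn$ respectively.

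The position $s_0$ moves from $s_{j+1}$ to $s_j$, and is constant near the start and the end of the run. On $[s_j-5,s_{j+1}+5]$ the torus metric has the form $\sigma^2q_j$. The region modified by the pair does not meet those modified by the other holes. So Lemma \ref{l-move} applies, and the run can be made in time $2\int_{s_j}^{s_{j+1}}\sigma^{1/20}ds$. These times are summable by \eqref{e-ridge} and \eqref{e-valley}.

\emph{Exchange $j$.} Let $g_-$ be the metric at the end of run $j$, and let $g_+$ be the metric at the start of run $j-1$. Write $\e=\e_j$, and measure $s$ from $s_j$. The two values of $D$ are $D_-=\e^{10}$ and $D_+=\e^{1/2}$. Let $Q=[-8\e^{1/10},8\e^{1/10}]$.

Choose increasing diffeomorphisms $\alpha_1,\alpha_2$ of $\R$ with the following properties.
\begin{itemize}
\item They equal the identity outside $(-1,1)$, and $\alpha_i'\le1+C\e^{1/10}$, $|\alpha_i-\mathrm{id}|\le C\e^{1/10}$.
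\item They map $Q$ onto $[-8\e^2,8\e^2]$, with $\alpha_i'\le C\e^{3/2}$ on $Q$.
\item $\alpha_1(0)=0$, and $\alpha_2$ maps
\begin{equation}\label{e-lanes}
-D_+,\ 0,\ D_+,\ 2D_+,\ 5\e^{1/10}\quad\text{to}\quad-5\e^2,\ -2D_-,\ -D_-,\ 0,\ D_- .
\end{equation}
\item $\alpha_1$ has constant slope $D_-/D_+$ within distance $D_+/4$ of $0$. So does $\alpha_2$ within distance $D_+/4$ of each of $-D_+$, $D_+$ and $5\e^{1/10}$.
\end{itemize}
Define a diffeomorphism of $Y$ by
$$
\mathcal J(y)=y+\chi(|s|)\big[(\alpha_1\times\alpha_1\times\alpha_1\times\alpha_2)(y)-y\big].
$$
It takes the position of each hole of $g_+$ to the position of the same hole of $g_-$, and it lifts to the manifolds. It preserves $s$ for $|s|\ge1$, and it is the identity for $|s|\ge2$.

\begin{lma}\label{l-jump}
For small $\e$, $\mathcal J^*g_-\le g_+$. The inequality is strict on $\{|s|\le3\}$.
\end{lma}

\begin{proof}
For $|s|>3$ this follows from $\Omega\le1$ and $k\le k^+$. For $|s|\le3$ and outside $Q^4$, we have $g_+=dy^2+\e^2q_{j-1}$, while $g_-=\frac14(dy^2+\e^{40}q_j)$ at the image point. The claim follows because $\mathcal J$ is $(1+C\e^{1/10})$-Lipschitz on $Y$.

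In $Q^4$, consider the three balls of radius $D_+/4$ about the holes. The map $\mathcal J$ sends them by dilations onto balls of radius $D_-/4$. In rescaled coordinates on these balls, \eqref{e-schw} and \eqref{e-compare} give
$$
g_+\ge c_j\e^2\mathfrak g,\qquad\mathcal J^*g_-\le C_jD_-^2\,\mathfrak g
$$
for a fixed metric $\mathfrak g$. On the rest of $Q^4$ the same formulas give
$$
g_+\ge c_j\e^2(dy^2+q_0),\qquad\mathcal J^*g_-\le C_j(\e^3dy^2+D_-^2q_0).
$$
Since $D_-^2=\e^{20}$, the lemma follows.
\end{proof}

During the exchange we use the metrics $(1-\nu)\mathcal J^*g_-+\nu g_+$. Here $\nu(t)$ increases from $0$ to $1$ in time $2^{-j}$ and is constant near both ends. These metrics are nondecreasing in $t$.

For $|s|\ge2$ they have $\Ric\ge-C$, because convex combinations preserve bounds on logarithmic derivatives. On the compact set $\{|s|\le2\}$ they have $\Ric\ge-C-1$ when $\nu$ is close to $0$ or $1$. For the remaining values of $\nu$ we make $\dot\nu$ very large. By the strict inequality in Lemma \ref{l-jump}, we then have $\p_tg+2\Ric\ge-Cg$ throughout the exchange.

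The steps fill a finite time interval $(0,T]$. They give complete manifolds $(M_t,g_t)$. These are identified with each other by the flows of $X$ and the maps $\mathcal J^{-1}$. Any compact subset of $M$ is untouched for small $t$. So the identifications define injective local diffeomorphisms $\Phi_t:M\to M_t$.

\begin{lma}\label{l-onto}
Each $\Phi_t$ is onto.
\end{lma}

\begin{proof}
Follow a point of $M_t$ backward in time. If its coordinate $s$ stays bounded, then it eventually stops moving, and it lies in the image of $\Phi_t$. Suppose that $s$ is unbounded.

The steps before exchange $j$ preserve $\{s>s_j-1\}$. The steps after it preserve $\{s<s_j+1\}$. The exchange itself preserves both sets. So for all large $j$ the point lies in $\{|s-s_j|<1\}$ at exchange $j$. It is carried into this slab by run $j$, and out of it by run $j-1$.

When the pair is near the slab, $D$ is constant, so $X$ is parallel to $\p_s$ and vanishes for $|y'|\ge2D$. Hence, for all large $j$,
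$$
|x|<2D_-\ \text{ just before exchange }j,\qquad|x|<2D_+\ \text{ just after it}.
$$
By \eqref{e-lanes}, $x>0$ just after exchange $j+1$. The flow of $X$ preserves the sign of $x$, so $x>0$ just before exchange $j$. By \eqref{e-lanes} again, $x>2D_+$ just after exchange $j$. This is a contradiction.
\end{proof}

Put $g(t)=\Phi_t^*g_t$. These metrics are complete and satisfy $H+2\Ric\ge-Cg$. On each compact set they equal $g(0)$ for small $t$. So they are smooth on $M\times[0,T]$.

\subsection{Proof of Theorem \ref{t-non}}

Scale $h$ so that $\kappa\le1$. Suppose that $F:M\times[0,T']\to N$ is continuous, that $F(\cdot,0)=f$, and that $F(\cdot,t)$ is $L$-Lipschitz for $g(t)$ at each time. We derive a contradiction.

Let $\psi$ be a continuous map from a torus or a circle to $N$. Call it \emph{small} if it is $1$-Lipschitz for some flat metric of diameter at most $\frac12$. Call it \emph{trivial} if $\psi=\exp_{\psi(0)}\wt\psi$ for a continuous map $\wt\psi$ into $\{|w|<1\}$ with $\wt\psi(0)=0$.

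If $\psi$ is small and trivial, then $|\wt\psi|\le\frac12$. By the inverse function theorem, all uniformly close maps are then trivial. The required closeness is uniform as long as $\psi(0)$ stays in a compact set. Hence triviality is constant along any continuous path of small maps.

Fix a large $j_0$. Let $t\le T'$ be a time during run $j$, where $j>j_0$. Undo $\Psi_j$, so that the metric at time $t$ is $\T$-invariant and the pair has types $\Gamma^j\bfe_1,\Gamma^j\bfe_2$. The free orbits over $\{s\ge s_{j_0}-5\}$ form a connected family of flat tori of diameter at most $C\mu^{j_0}$. For large $j_0$, the map $F(\cdot,t)$ is small on all of them.

Consider the orbit over the midpoint of the pair. Its generating circles, in the directions $\Gamma^j\bfe_1$ and $\Gamma^j\bfe_2$, can be slid into the two holes. There they shrink to points, through circles of length at most $2\pi\mu^j$. So $F(\cdot,t)$ is trivial on both circles. The lift of $F(\cdot,t)$ on the fundamental square therefore agrees on opposite sides, and $F(\cdot,t)$ is trivial on this orbit.

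By connectedness, $F(\cdot,t)$ is trivial on the orbit over $(s_{j_0}-5,0)$. This orbit is untouched during $[0,t]$, so $f$ is trivial on it as well. The lift of $f$ satisfies $|w|\le CL\mu^{j_0}$.

But $f$ maps this torus onto a closed orbit of $\omega$, whose geodesic curvature is at most $C$. We obtain a smooth closed lift $\wt\gamma$ of this curve, which we parametrize by arc length. At a maximum of $|\wt\gamma|^2$, \eqref{e-hess} gives
$$
0\ge(|\wt\gamma|^2)''\ge1-2C|\wt\gamma|\ge1-C'L\mu^{j_0}.
$$
This is false for large $j_0$. Hence no such $F$ exists. In particular, \eqref{e-flow} has no solution with bounded energy density. \qed

\begin{thebibliography}{99}

\bibitem{Ba} R. H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{CG} J. Cheeger and M. Gromov, \emph{Collapsing Riemannian manifolds while keeping their curvature bounded. I}, J. Differential Geom. 23 (1986), 309--346.

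\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006), 119--154.

\bibitem{CD} Y. Chen and W.-Y. Ding, \emph{Blow-up and global existence for heat flows of harmonic maps}, Invent. Math. 99 (1990), 567--578.

\bibitem{Choi} H. I. Choi, \emph{On the Liouville theorem for harmonic maps}, Proc. Amer. Math. Soc. 85 (1982), 91--94.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem{Fl} L. Flower, \emph{On the uniqueness of Ricci flows from certain Alexandrov spaces}, arXiv:2610.03129.

\bibitem{FLS} L. Flower, M.-C. Lee and F. Schulze, \emph{Uniqueness of Ricci flows from singular initial data}, arXiv:2611.06814.

\bibitem{GPT} H. Guo, R. Philipowski and A. Thalmaier, \emph{A stochastic approach to the harmonic map heat flow on manifolds with time-dependent Riemannian metric}, Stochastic Process. Appl. 124 (2014), 3535--3552.

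\bibitem{Ha} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem{HT} S. Huang and L.-F. Tam, \emph{Short time existence for harmonic map heat flow with time-dependent metrics}, arXiv:2110.07142.

\bibitem{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem{KP} K. Kuwada and R. Philipowski, \emph{Non-explosion of diffusion processes on manifolds with time-dependent metric}, Math. Z. 268 (2011), 979--991.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{Lee} M.-C. Lee, \emph{Uniqueness of Ricci flow with scaling invariant estimates}, arXiv:2503.20292.

\bibitem{LT} P. Li and L.-F. Tam, \emph{The heat equation and harmonic maps of complete manifolds}, Invent. Math. 105 (1991), 1--46.

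\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SY} J.-P. Sha and D.-G. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991), 127--137.

\bibitem{ST} M. Simon and P. M. Topping, \emph{Local control on the geometry in 3D Ricci flow}, J. Differential Geom. 122 (2022), 467--518.

\bibitem{To} P. M. Topping, \emph{Uniqueness and nonuniqueness for Ricci flow on surfaces: reverse cusp singularities}, Int. Math. Res. Not. (2012), 2356--2376.

\bibitem{Wh} H. Whitney, \emph{Differentiable manifolds}, Ann. of Math. 37 (1936), 645--680.

\end{thebibliography}

\end{document}
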